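# Specialization of integral and strict dependence for arbitrary modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaffney and Kleiman proved that integral dependence specializes in a family of modules of finite colength with constant Buchsbaum–Rim multiplicity. We remove the finite-colength hypothesis, over a base of any dimension, using invariants of the individual fibres only. We give two such invariants, and both reduce to the Buchsbaum–Rim multiplicity in the finite-colength case. The first also controls strict dependence, and hence Thom's condition $A_f$ for arbitrary singularities. We then show that no invariant of the fibres can characterize $A_f$, contrary to a conjecture of Gaffney and Kleiman.

## 1. Introduction

### Setting

Let $F:(X,x_0)\to(Y,y_0)$ be a map of pure-dimensional complex analytic germs, not necessarily reduced. Assume that $\dim Y\ge1$, that the fibres $X(y)$ have pure dimension $d\ge1$, and that $\dim X=d+\dim Y$. We work with small representatives. *Very general* means outside a countable union of nowhere dense analytic subsets.

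Let $M\subset E=\mathcal O_X^p$ be a coherent submodule, and let $M(y)$ be its image in $E(y)=\mathcal O_{X(y)}^p$. Write $E^n=\operatorname{Sym}^nE$, let $M^n\subset E^n$ be the $n$th power of $M$, and put
$$\mathcal R(M)=\bigoplus_n M^n,\qquad Q_n=E^n/M^n.$$
The *rank* of $M$ on an irreducible subspace is the generic rank there of a matrix of generators.

A section $h$ of $E$ is *integrally dependent* on $M$ at $x$ if $h\circ\varphi\in M\circ\varphi$ for every arc $\varphi:(\mathbb C,0)\to(X,x)$. It is *strictly dependent* if always $h\circ\varphi\in s\,(M\circ\varphi)$, where $s$ is the parameter of the arc.

### Previous results

Gaffney and Kleiman [GK, Theorem 1.8], extending Teissier [Te], proved the following. Suppose that $\operatorname{Supp}(E/M)$ is finite over $Y$ and that the Buchsbaum–Rim multiplicity of $M(y)$ is constant. If $h(y)$ is integrally dependent on $M(y)$ for general $y$, then $h$ is integrally dependent on $M$. The main later advances are these.

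* Gaffney and Massey [GM] obtained the strict dependence needed for $A_f$ in families of isolated complete intersection singularities (ICIS). See also [KT2].
* Gaffney and Gassler [GG] treated arbitrary **ideals**, using Segre numbers. Versions over Noetherian rings are in [PTUV], [CPU] and [CC]. Applying the ideal case to $M\cdot\operatorname{Sym}E$ does not recover the theorem of [GK]: already for $p=1$ it requires equimultiple fibres.
* Gaffney's multiplicity-polar theorem [Ga] treats modules of infinite colength. It uses an auxiliary module on the total space and its polar variety.
* Rangachev [Ra] proved a specialization principle for modules of infinite colength, along a locus finite over $Y$. His invariant, the restricted local volume, is defined from the total space, and for $\dim Y>1$ he assumes volume stability. He credits work of Kleiman, Ulrich and Validashti with bringing the $\varepsilon$-multiplicity into this subject.

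Numerical invariants of arbitrary modules over a fixed ring, and their relation to reductions, are studied in [UV], [CJ] and [CR].

### New results

Fix a coherent ideal $\mathfrak a\subset\mathcal O_X$ whose zero set $T$ is finite and surjective over $Y$, with $T(y_0)=\{x_0\}$. The ideal of a section is an example. **No relation between $T$ and $\operatorname{Supp}(E/M)$ is assumed.**

Call $h$ *generically dependent along $T$* if, for very general $y$, the section $h(y)$ is integrally dependent on $M(y)$ at every point of $T(y)$. Define *generically strictly dependent along $T$* in the same way.

Let $e_k(y)$ be the Buchsbaum–Rim multiplicity of $M(y)+\mathfrak a^kE(y)$, summed over the points of $T(y)$.

**Theorem A.** *Let $M\subset E$ be any coherent submodule.*

1. *For each $y$ and $k\gg0$, $e_k(y)$ equals a polynomial $\beta_y(k)$ of degree at most $d$ with nonnegative integer coefficients. If $p=1$ and $\mathfrak a$ is the ideal of a section, the coefficients are the Segre numbers of $M(y)$.*
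2. *Suppose that $\beta_y=\beta_{y_0}$ for very general $y$. If $h$ is generically dependent along $T$, then $h$ is integrally dependent on $M$ at $x_0$. If $h$ is generically strictly dependent along $T$, then $h$ is strictly dependent on $M$ at $x_0$.*

For the second invariant, write $\lambda$ for length and $\lambda^0(N)=\lambda(H^0_{\mathfrak m}(N))$ over a local ring $(R,\mathfrak m)$. If $R$ is an excellent local domain of dimension $c\ge1$ and $M\subset R^p$ has rank $\rho\ge1$, the *$\varepsilon$-multiplicity* of Ulrich and Validashti [UV] is
$$\varepsilon(M)=\lim_{n\to\infty}\frac{(c+\rho-1)!}{n^{c+\rho-1}}\,\lambda^0(Q_n).$$
The limit exists and is finite [Cu]. For $R=\mathcal O_{X(y),x}$ and $0\le j<d$, define the cycle
$$\Gamma_j(y)_x=\sum_{\mathfrak p\text{ minimal}}\lambda(R_{\mathfrak p})\sum_{\substack{\mathfrak q\supset\mathfrak p\\ \dim R/\mathfrak q=j}}\varepsilon\big(M\cdot(R/\mathfrak p)_{\mathfrak q}\big)\,[R/\mathfrak q].$$
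The sum is finite by (F1) in §4. Extend the Hilbert–Samuel multiplicity $e(\mathfrak a;\cdot)$ linearly to cycles, and put
$$\varepsilon_j(y)=\sum_{x\in T(y)}e(\mathfrak a;\Gamma_j(y)_x),\qquad \boldsymbol\varepsilon(y)=(\varepsilon_{d-1}(y),\dots,\varepsilon_0(y)).$$

Below, *almost all $s$* means all small $s\in\mathbb C$ outside a countable set.

**Theorem B.** *Suppose that $M$ has the same rank $\rho\ge1$ on every component of every fibre.*

1. *For every arc $\gamma:(\mathbb C,0)\to(Y,y_0)$ and almost all $s$, we have $\boldsymbol\varepsilon(y_0)\ge\boldsymbol\varepsilon(\gamma(s))$ in the lexicographic order.*
2. *Suppose that $\boldsymbol\varepsilon(y)=\boldsymbol\varepsilon(y_0)$ for very general $y$. If $h$ is generically dependent along $T$ and $M+\mathcal O_Xh$ has rank $\rho$ on every component of $X$, then $h$ is integrally dependent on $M$ at $x_0$.*

Each theorem contains [GK, Theorem 1.8]. Indeed, apart from the trivial case $M=E$, take $\mathfrak a=\operatorname{Ann}(E/M)$. Then $\beta_y$ and $\varepsilon_0(y)$ both equal the Buchsbaum–Rim multiplicity, and the other $\varepsilon_j$ vanish. Theorem A also contains the analytic principle for ideals. Theorem B applies to families not covered by Segre numbers, even for ideals in two variables (§9).

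For the application, let $Y$ be smooth and let $X\subset Y\times\mathbb C^l$ be reduced, contain $Y\times0$, and have ideal generated by $G=(G_1,\dots,G_q)$. Let $f$ vanish on $Y$ but on no component of $X$. Let $X^\circ$ be the set of smooth points where $df\neq0$. Take $\mathfrak a=(z_1,\dots,z_l)$, and let $M$ be generated by the columns $\partial(G,f)/\partial z_i$. Thus $M(y)$ is the augmented Jacobian module of the fibre.

**Corollary C.** *If $\beta_y$ is constant for $M$, then $(X^\circ,Y)$ satisfies $A_f$ at $0$. It satisfies $W_f$ at $0$ in each of the following cases:*

* *$\beta_y$ is constant for $\mathfrak aM$;*
* *the fibres are generically reduced, $f$ is nonconstant on each of their components, and $\boldsymbol\varepsilon(y)$ is constant for $\mathfrak aM$.*

The singularities here need be neither isolated nor complete intersections.

In the introduction of [GK] it is conjectured that, once multiplicity is extended to modules of infinite colength, constancy of the multiplicity of the augmented Jacobian module "will always be equivalent to $A_f$." Corollary C gives one implication. The equivalence, for a given family $X\to Y$, fails for every possible extension.

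**Theorem D.** *There are one-parameter families $(X,f)$ and $(X',f')$ of normal Cohen–Macaulay isolated singularities, with functions submersive on the fibres off $Y$, such that*
$$(X'(s),f'(s))=(X(s^2),f(s^2)),$$
*and $A_f$ holds at $0$ for $X'$ but fails for $X$. Hence there is no invariant of the members whose constancy is equivalent to $A_f$.*

Theorem D does not concern criteria that vary the retraction onto $Y$ or impose extra hypotheses; compare [GK, Theorem 5.3] and [GR].

Most of the work goes into Theorem B. Theorem A(2) then follows by truncation, an idea suggested by the Lê–Iomdin formulas.

## 2. Dependence and arcs

Put $H=M+\mathcal O_Xh$ and $\mathbf P(H)=\operatorname{Projan}\mathcal R(H)$. The following is a form of the usual curve criterion; compare [GK, §3].

**Lemma 1.**

1. *$h$ is integrally dependent on $M$ at $x$ if and only if the sections of $M$ have no common zero on the fibre $\mathbf P(H)_x$. Equivalently, $M$ is a reduction of $H$ at $x$: $H^{n+1}=MH^n$ there for some $n$.*
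2. *$h$ is strictly dependent on $M$ at $x$ if and only if $h$ vanishes at every point of $\mathbf P(H)_x$.*
3. *A failure of either kind of dependence is witnessed by an arc contained in none of any given countable family of nowhere dense analytic subsets of $X$.*

*Proof.* By the Nullstellensatz and Nakayama's lemma, the two conditions on $\mathbf P(H)_x$ say that $H^{n+1}=MH^n$, respectively $h^n\in\mathfrak m_xH^n$, for some $n$. Along an arc, $H\circ\varphi$ is free and $H^n\circ\varphi=\operatorname{Sym}^n(H\circ\varphi)$. Reducing modulo $s$ gives $H\circ\varphi=M\circ\varphi$ in the first case. In the second it gives $h\circ\varphi\in s(H\circ\varphi)$, and this module equals $s(M\circ\varphi)$ by Nakayama's lemma.

Conversely, let $z\in\mathbf P(H)_x$ violate one of the conditions. We may assume $X$ reduced, since this changes neither the arcs nor the set $\mathbf P(H)$. Every component of $\mathbf P(H)$ dominates a component of $X$. Add to the given family the locus where $H$ is not a subbundle of $E$.

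On a resolution of $\mathbf P(H)$, take a very general line in a chart centred at a point over $z$. This gives an arc $\psi$ through $z$ whose projection $\varphi$ lies in no member of the family. The surjection $\varphi^*H\to\psi^*\mathcal O(1)$ kills torsion, so it factors through $H\circ\varphi$. In both cases $h$ maps to a generator, so $h\circ\varphi\notin s(H\circ\varphi)$. In the first case $M$ maps into $s\,\psi^*\mathcal O(1)$, so $h\circ\varphi\notin M\circ\varphi$. ∎

## 3. Proof of Theorem A(1)

Work over $R=\mathcal O_{X(y),x}$ with $x\in T(y)$, and put $r=d+p-1$. Let $S=\operatorname{Sym}E$ and $I=MS$. The Artin–Rees lemma for $\bigoplus I^{i+1}\subset\bigoplus I^i$ gives $\kappa\ge1$ with
$$\mathfrak a^aI^i\cap I^{i+1}\subset\mathfrak a^{a-\kappa}I^{i+1}\qquad(a\ge\kappa,\ i\ge0).$$

Fix $k\ge\kappa$. Filter $E^n$ by $\Phi^i=M^iE^{n-i}$, with $\Phi^{n+1}=0$, and put
$$J=(M+\mathfrak a^kE)^n=\sum_l\mathfrak a^{k(n-l)}\Phi^l.$$
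Suppose that $u=\sum u_l\in\Phi^i$ with $u_l\in\mathfrak a^{k(n-l)}\Phi^l$. If the least index $l$ that occurs is less than $i$, then $u_l\in\Phi^{l+1}$. Hence $u_l\in\mathfrak a^{k(n-l-1)}\Phi^{l+1}$, and $u_l$ can be absorbed into $u_{l+1}$. Therefore
$$(J\cap\Phi^i)+\Phi^{i+1}=\mathfrak a^{k(n-i)}\Phi^i+\Phi^{i+1}.$$

The algebra $\operatorname{gr}_IS$ is bigraded, with pieces $M^iE^m/M^{i+1}E^{m-1}$. So $\mathcal G=\operatorname{gr}_{\mathfrak a}\operatorname{gr}_IS$ is a standard trigraded algebra over $R/\mathfrak a$, of dimension at most $r+1$. We have shown that
$$\lambda(E^n/J)=\sum_{i+m=n}\ \sum_{\alpha<km}\dim_{\mathbb C}\mathcal G_{\alpha,i,m}.\tag{1}$$

Pass to an initial module and take a Stanley decomposition. This writes the Hilbert series of $\mathcal G$ as a finite sum of terms
$$\frac{u^{\alpha_0}v^{i_0}w^{m_0}}{(1-u)^a(1-v)^b(1-w)^c},\qquad a+b+c\le r+1.$$
Counting monomials, a term with $c\ge1$ contributes to (1)
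$$k^a\binom{a+c-1}{a}\frac{n^{a+b+c-1}}{(a+b+c-1)!}+\text{lower order in }n.$$

A term with $c=0$ contributes $O(n^{b-1})$. For such a term $b\le r$, because $\bigoplus_i\mathcal G_{\alpha_0,i,m_0}$ is finite over $\mathcal R(M)/\mathfrak a\mathcal R(M)$. This ring has dimension at most $r$, since $\dim\mathcal R(M)\le r+1$ and its minimal primes lie over minimal primes of $R$.

Thus the multiplicity of $M+\mathfrak a^kE$ is $\sum\binom{a+c-1}{a}k^a$, summed over the terms with $c\ge1$ and $a+b+c=r+1$. It is at most the multiplicity of $\mathfrak a^kE$, which is $O(k^d)$.

If $p=1$ and $\mathfrak a R=\mathfrak m$, then $\mathcal G=(\operatorname{gr}_{\mathfrak m}\operatorname{gr}_MR)[w]$, so we may take $c=1$ in every term. The coefficients are then the normalized leading coefficients of the twice-summed Hilbert function of $\operatorname{gr}_{\mathfrak m}\operatorname{gr}_MR$. These form the Achilles–Manaresi multiplicity sequence, which consists of the Segre numbers [AR]. ∎

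## 4. Asymptotic lengths

In this section $(R,\mathfrak m)$ is a Noetherian local ring and $M\subset E=R^p$. For a finite module $N$, let $M^nN$ be the image of $M^n\otimes N$ in $E^n\otimes N$. We use three known facts.

**(F1)** The set $\bigcup_n\operatorname{Ass}Q_n$ is finite. This follows from Brodmann's theorem [Br] for $I=M\cdot\operatorname{Sym}E$, since $Q_n$ is the degree $n$ part of $(\operatorname{Sym}E)/I^n$.

**(F2)** For an ideal $J$ and a finite module $N$, there is a $C$ such that $J^{Cn}H^0_J(Q_n\otimes N)=0$ for all $n$. Indeed, by Swanson [Sw], the powers $I^n$ of an ideal in a Noetherian ring have primary decompositions in which each component contains the $Cn$th power of its radical. Apply this to $I$ after extending scalars to the idealization $R\ltimes N$.

**(F3)** Let $R$ be a universally catenary domain of dimension $c\ge1$, and let $M\subset H\subset E$ both have rank $\rho\ge1$. Suppose that $M$ is a reduction of $H$ at every nonmaximal prime, but not at $\mathfrak m$. Then:

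* (a) $\mathcal R(M)$ has a height one prime lying over $\mathfrak m$ [KT2, (1.1)];
* (b) if $H/M$ has finite length, then $\lambda(H^n/M^n)$ is eventually a polynomial of degree exactly $c+\rho-1$ [KT1], [SUV].

Note that $\lambda^0$ is monotone on submodules and subadditive on short exact sequences.

**Lemma 2.** *Let $L$ be a finite graded module over a standard graded $R$-algebra, and let $r\ge1$.*

1. *If $\dim L\le r$, then $\lambda^0(L_n)=O(n^{r-1})$.*
2. *If $\dim L/H^0_{\mathfrak m}(L)\le r$, and the submodules $D_n\subset H^1_{\mathfrak m}(L_n)$ satisfy $\mathfrak m^{Cn}D_n=0$, then $\lambda(D_n)=O(n^{r-1})$.*

*Proof.* The finite graded module $H^0_{\mathfrak m}(L)$ is killed by a power of $\mathfrak m$. So its Hilbert polynomial has degree less than $\dim L$, and is zero if $\dim L\le0$. This gives (1).

For (2) we may assume $H^0_{\mathfrak m}(L)=0$, since this does not change $H^1_{\mathfrak m}$. Choose a nonzerodivisor $a\in\mathfrak m$ on $L$. The kernel of $a^k$ on $H^1_{\mathfrak m}(L_n)$ is $H^0_{\mathfrak m}(L_n/a^kL_n)$. Its length is at most $k\,\lambda^0(L_n/aL_n)=k\cdot O(n^{r-2})$, because $\dim L/aL\le r-1$. Take $k=Cn$. ∎

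**Lemma 3.** *Let $\dim R=c\ge1$. Suppose that $E/M$ is free of rank $p-\rho$ at every minimal prime, with $\rho\ge1$, and put $r=c+\rho-1$. Let $N$ be a finite module all of whose associated primes have dimension $c$. Then*
$$\lambda^0(Q_n\otimes N)\le\sum_{\mathfrak p\text{ minimal}}\lambda(N_{\mathfrak p})\,\lambda^0(Q_n/\mathfrak pQ_n)+O(n^{r-1}).$$
*If $R$ is reduced, equality holds up to $O(n^{r-1})$.*

*Proof.* Call a module satisfying the hypothesis on $N$ *unmixed*. We have $\dim\mathcal R(M)=r+1$. So a finite $\mathcal R(M)$-module that vanishes at the minimal primes of $R$ has dimension at most $r$.

*Step 1.* Let $N$ and $N'$ be unmixed and isomorphic at every minimal prime. Clearing denominators gives maps $N\to N'\to N$ whose composite is multiplication by an element $a$ lying in no minimal prime. Hence
$$\lambda^0(Q_n\otimes N)\le\lambda^0(Q_n\otimes N')+\lambda^0(0:_{Q_n\otimes N}a).$$
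Since $a$ is a nonzerodivisor on $N$, multiplication by $a$ embeds the last module in $M^nN/aM^nN$. By Lemma 2(1), the last term is $O(n^{r-1})$. By symmetry, $\lambda^0(Q_n\otimes N)$ and $\lambda^0(Q_n\otimes N')$ differ by $O(n^{r-1})$.

If $R$ is reduced, taking $N'=\bigoplus(R/\mathfrak p)^{\lambda(N_{\mathfrak p})}$ finishes the proof.

*Step 2.* Let $0\to N'\to N\to N''\to0$ be exact, and put
$$L_n=\ker(Q_n\otimes N'\to Q_n\otimes N)=\big(M^nN\cap(E^n\otimes N')\big)/M^nN'.$$
The module $L=\bigoplus L_n$ is finite over $\mathcal R(M)$. It vanishes at the minimal primes of $R$, where $Q_n$ is free.

Let $\bar Q_n\subset Q_n\otimes N$ be the image of $Q_n\otimes N'$. In the exact sequence
$$H^0_{\mathfrak m}(Q_n\otimes N')\to H^0_{\mathfrak m}(\bar Q_n)\to H^1_{\mathfrak m}(L_n),$$
the image of the second map has length $O(n^{r-1})$, by (F2) and Lemma 2(2). Therefore
$$\lambda^0(Q_n\otimes N)\le\lambda^0(Q_n\otimes N')+\lambda^0(Q_n\otimes N'')+O(n^{r-1}).$$

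*Step 3.* Choose $\mathfrak p\in\operatorname{Ass}N$ and put $N'=(0:_N\mathfrak p)$. Generators of $\mathfrak p$ embed $N/N'$ in a direct sum of copies of $N$, so $N/N'$ is unmixed. Step 1 compares $N'$ with a free $R/\mathfrak p$-module. Now use Step 2 and induct on $\sum\lambda(N_{\mathfrak p})$. ∎

The next lemma is a form of the Ulrich–Validashti criterion [UV].

**Lemma 4.** *In the situation of* (F3), *with $R$ excellent, $\varepsilon(M)>0$.*

*Proof.* Put $r=c+\rho-1$, and let $M'$ be the integral closure of $M$ in $H$. Then $M'$ is not a reduction of $H$, and $\mathfrak m^aH\subset M'$ for some $a$. So $\mathfrak m^{an}$ kills $H^n/M'^n$. The module $L=\mathcal R(M')/\mathcal R(M)$ is finite over $\mathcal R(M)$, of dimension at most $r$. Apply Lemma 2(2) to the exact sequence
$$H^0_{\mathfrak m}(H^n/M^n)\to H^n/M'^n\to H^1_{\mathfrak m}(L_n).$$
It gives $\lambda^0(Q_n)\ge\lambda(H^n/M'^n)-O(n^{r-1})$. Conclude by (F3)(b). ∎

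## 5. The local inequality

Let $(A,\mathfrak n)$ be an excellent local domain of dimension $c+1\ge2$, and let $0\ne t\in\mathfrak n$. Let $M\subset A^p$ have rank $\rho\geq1$, both over $A$ and modulo each minimal prime of $tA$. Then $M$ is a direct summand at those primes.

A *vertical centre* is a prime of $A$, of height at least two, that is the contraction of a minimal prime of $t\mathcal R(M)$. This notion is compatible with localization.

The following inequality is modelled on Rangachev's local volume formula [Ra]. Here $E/M$ need not be locally free off a curve, and the left side depends only on the special fibre.

**Proposition 5.** *Suppose that no nonmaximal prime is a vertical centre. Then*
$$\sum_{\mathfrak p}\lambda(A_{\mathfrak p}/tA_{\mathfrak p})\,\varepsilon(M\cdot A/\mathfrak p)\ \ge\ \sum_{\mathfrak q}\varepsilon(M_{\mathfrak q})\,\lambda(A/(\mathfrak q,t)).\tag{2}$$
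*Here $\mathfrak p$ runs over the minimal primes of $tA$, and $\mathfrak q$ over the primes with $\dim A/\mathfrak q=1$ and $t\notin\mathfrak q$. The inequality is strict if $\mathfrak n$ is a vertical centre.*

*Proof.* Put $r=c+\rho-1$, and let $N$ be the normalization of $A$, viewed as a finite $A$-module. All associated primes of $N/tN$ have dimension $c$, and $\lambda(N_{\mathfrak p}/tN_{\mathfrak p})=\lambda(A_{\mathfrak p}/tA_{\mathfrak p})$. Put $\tilde Q_n=Q_n\otimes N$ and $\mathcal N=\bigoplus M^nN$. The modules
$$K_n=(0:_{\tilde Q_n}t)\cong\ker\big(M^nN/tM^nN\to E^n\otimes N/tN\big)$$
form a finite graded submodule $K\subset\mathcal N/t\mathcal N$. Since $H^0_{\mathfrak n}(N/tN)=0$, we have $H^0_{\mathfrak n}(K)=H^0_{\mathfrak n}(\mathcal N/t\mathcal N)$.

The minimal primes $\mathfrak P$ of $\mathcal N/t\mathcal N$ are those of $t\mathcal R(M)$, and they have dimension $r+1$. If $\mathfrak P$ lies over some $\mathfrak p$, then $K_{\mathfrak P}=0$, because $M_{\mathfrak p}$ is a direct summand. Otherwise $\mathfrak P$ lies over $\mathfrak n$, and $(\mathcal N/t\mathcal N)_{\mathfrak P}$ is nonzero and killed by a power of $\mathfrak n$. Consequently
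$$\dim K/H^0_{\mathfrak n}(K)\le r,\qquad\lambda^0(K_n)=v\,\frac{n^r}{r!}+O(n^{r-1}),\tag{3}$$
where $v\ge0$, and $v>0$ exactly when $\mathfrak n$ is a vertical centre.

Let $J$ be the intersection of $\mathfrak n$ with the finitely many $\mathfrak q$ in (2) for which $\varepsilon(M_{\mathfrak q})>0$. Then $J+tA$ is $\mathfrak n$-primary. Put $U_n=H^0_J(\tilde Q_n)$. This module has dimension at most one, and $(0:_{U_n}t)=H^0_{\mathfrak n}(K_n)$. The associativity formula gives
$$\lambda(U_n/tU_n)=\lambda^0(K_n)+\sum_{\mathfrak q\supset J}\lambda^0\big((\tilde Q_n)_{\mathfrak q}\big)\,\lambda(A/(\mathfrak q,t)).$$
By (3), and by Lemma 3 over the domains $A_{\mathfrak q}$,
$$\lim_{n\to\infty}\frac{r!}{n^r}\lambda(U_n/tU_n)=v+\text{the right side of (2)}.\tag{4}$$

Let $D_n$ be the kernel of $U_n/tU_n\to\tilde Q_n/t\tilde Q_n$. The snake lemma gives an exact sequence
$$0\to K_n/H^0_{\mathfrak n}(K_n)\to(0:_{\tilde Q_n/U_n}t)\to D_n\to0.$$
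The middle term has no $\mathfrak n$-torsion and $D_n$ has finite length. So $D_n$ embeds in $H^1_{\mathfrak n}(K_n)$. By (F2), $D_n$ is killed by $J^{Cn}+tA$, hence by $\mathfrak n^{C'n}$ for some fixed $C'$. Thus $\lambda(D_n)=O(n^{r-1})$, by (3) and Lemma 2(2). It follows that
$$\lambda(U_n/tU_n)\le\lambda^0(Q_n\otimes N/tN)+O(n^{r-1}).$$
Lemma 3, applied over $A/tA$ to $N/tN$, now bounds the limit (4) by the left side of (2). ∎

## 6. One-parameter families

**Proposition 6.** *Let $Y$ be a disc, and write $t=F$. Let $X$ be reduced and irreducible at $x_0$. Do not require $T\to Y$ to be surjective. Suppose that $M$ has rank $\rho\ge1$ on every component of every fibre. Then $\boldsymbol\varepsilon(0)\ge\boldsymbol\varepsilon(s)$ lexicographically for almost all $s$.*

*If equality holds for almost all $s$, then the following hold.*

* *(a) If $H=M+\mathcal O_Xh$ has rank $\rho$ and $h$ is generically dependent along $T$, then $h$ is integrally dependent on $M$ at $x_0$.*
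* *(b) If $\operatorname{Supp}(E/M)\subset T$, $h(x_0)=0$, and $h$ is generically strictly dependent along $T$, then $h$ is strictly dependent on $M$ at $x_0$.*

*Proof.* Put $A=\mathcal O_{X,x_0}$. Shrink $X$ so that $T$ is either $\{x_0\}$ or a finite union of irreducible curves through $x_0$. Embed $X$ as a closed subspace of an open set $\Omega\subset\mathbb C^\nu$ on which $t$ is a coordinate.

*Step 1: the general fibre.* For a coherent sheaf $\mathcal F$ on $\Omega$, let $a_i(\mathcal F)$ be the $i$-dimensional cycle of $\mathcal Ext^{\nu-i}(\mathcal F,\mathcal O_\Omega)$. This sheaf has support of dimension at most $i$. By local duality, at any point, the coefficient in $a_i(\mathcal F)$ of a prime $\mathfrak q$ of dimension $i$ is $\lambda^0(\mathcal F_{\mathfrak q})$.

For almost all $s$, the fibre $X(s)$ is reduced, and $t-s$ is a nonzerodivisor on all the sheaves $Q_n$ and $\mathcal Ext^i(Q_n,\mathcal O_\Omega)$. Then these Ext sheaves commute with restriction to $\Omega(s)$, so
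$$a_j(Q_n(s))=a_{j+1}(Q_n)\cdot\Omega(s).\tag{5}$$

A component of $a_{j+1}(Q_n)$ not containing $x_0$ meets $T$ in a countable set. So, for almost all $s$, no such component meets $T(s)$. By (F1), only finitely many components through $x_0$ occur as $n$ varies. Over those components $Z$ on which $t$ is nonconstant, form the cycle
$$Z_j=\sum_Z\varepsilon(M_{\mathfrak q})\,[Z],$$
where $\mathfrak q\subset A$ is the prime of any branch of $Z$.

Multiply (5) by $r!/n^r$, where $r=d-j+\rho-1$, and let $n\to\infty$. The reduced case of Lemma 3 gives
$$\Gamma_j(s)=Z_j\cdot\Omega(s)\quad\text{at the points of }T(s).$$

Write $e(\mathfrak a;Z(s))$ for the multiplicity summed over $T(s)$. The sheaves $t_*(\mathcal O_Z/\mathfrak a^n\mathcal O_Z)$ are coherent. Semicontinuity of their fibre dimensions gives
$$e(\mathfrak a;Z(0))\ge e(\mathfrak a;Z(s))\tag{6}$$
for almost all $s$. Hence $e(\mathfrak a;Z_j\cdot\Omega(0))\ge\varepsilon_j(s)$.

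*Step 2: the special fibre.* Let $j_0\le d-1$ be the largest dimension of a vertical centre in $A$, with $j_0=-1$ if there is none. Let $\max(j_0,0)\le j\le d-1$. Proposition 5 applies to $A_{\mathfrak n}$ for every prime $\mathfrak n\ni t$ of dimension $j$. It says that
$$\Gamma_j(0)\ge Z_j\cdot\Omega(0)$$
coefficient by coefficient, and that the two cycles differ if $j=j_0$. So $\varepsilon_j(0)\ge\varepsilon_j(s)$ for these $j$, strictly if $j=j_0$. This proves the lexicographic inequality.

Now assume equality. Then:

* (i) $A$ has no vertical centre;
* (ii) equality holds in (6) for every $Z$ with positive coefficient in some $Z_j$, so every such $Z$ meets $T(s)$ for almost all $s$.

*Step 3: proof of (a).* For almost all $s$, the function $t-s$ is a nonzerodivisor on every $E^n/H^n$. Then $\mathcal R(H)/(t-s)=\mathcal R(H(s))$. By Lemma 1, dependence of either kind on the fibre $X(s)$ at a point is therefore equivalent to dependence on $X$ at that point.

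The locus where $h$ is not integrally dependent on $M$ is
$$W=\bigcap_n\operatorname{Supp}(H^{n+1}/MH^n).$$
This is a decreasing, hence locally stationary, intersection of analytic sets. It misses $T(s)$ for almost all $s$.

Suppose that $x_0\in W$, and let $\mathfrak q\subset A$ be a minimal prime of $W$. Since $M$ and $H$ have the same rank, $\mathfrak q\ne0$. Thus (F3) applies over $A_{\mathfrak q}$.

If $t\notin\mathfrak q$, then $\varepsilon(M_{\mathfrak q})>0$ by Lemma 4. So $\mathfrak q$ is a branch of some $Z$ as in (ii). Then $Z\subset W$ and $Z$ meets $T(s)$, a contradiction.

If $t\in\mathfrak q$, then $\operatorname{ht}\mathfrak q\ge2$, because at the minimal primes of $tA$ the module $M$ is a direct summand and so equals $H$. By (F3)(a), $\mathcal R(M)$ has a height one prime over $\mathfrak q$. That prime is minimal over $t$. So $\mathfrak q$ is a vertical centre, contradicting (i).

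*Step 4: proof of (b).* We use the idea behind the purity theorems of [GM] and [KT2]. Here $\rho=p$, so by (a) we may assume that $M$ is a reduction of $H$. The normalization $\tilde P$ of $\mathbf P(H)$ is then finite over $\mathbf P(M)$. By (i), its fibre over $x_0$ has codimension at least two.

Let $z$ be a point of that fibre, and let $g\in H$ generate $\mathcal O(1)$ near $z$. By Lemma 1, we must show that the function $h/g$ vanishes at $z$. Let $D\subset\tilde P$ be the preimage of $T$.

Suppose that $D$ has a component of codimension one at $z$. Then $t$ is nonconstant on it. By the first paragraph of Step 3, $h/g$ vanishes at its points over almost all $s$. These points are dense in it, so $h/g$ vanishes at $z$.

Otherwise $D$ has codimension at least two at $z$. Let $b_1,\dots,b_p$ be the standard basis of $E$, and write $h=\sum h_ib_i$. The functions $b_i/g$ are holomorphic off $D$, because $H=E$ off $T$. By normality they are holomorphic at $z$. So $h/g=\sum h_i\,(b_i/g)$ vanishes at $z$, since every $h_i(x_0)=0$. ∎

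## 7. Proofs of the specialization theorems

**Proof of Theorem B.** Let $\gamma:\Delta\to Y$ be an arc through $y_0$. Put $X'=X\times_Y\Delta$, with projection $t$ to $\Delta$. Let $X_i$ be the irreducible components of $X'$ at $(x_0,0)$ on which $t$ is nonconstant, and let $m_i$ be their multiplicities. They have dimension $d+1$, since the fibres have pure dimension $d$.

Dividing $\mathcal O_{X'}$ by its $t$-power torsion and intersecting with the fibres gives
$$[X(y_0)]\ge\sum m_i[X_i(0)],\qquad[X(\gamma(s))]=\sum m_i[X_i(s)]$$
for almost all $s$. Proposition 6 applies to each $X_i$ with the induced $M$ and $\mathfrak a$. Call the resulting sequences $\boldsymbol\varepsilon^{i}$. By definition, $\boldsymbol\varepsilon$ is nonnegative and additive in the cycle of the fibre. So, lexicographically,
$$\boldsymbol\varepsilon(y_0)\ge\sum m_i\boldsymbol\varepsilon^{i}(0)\ge\sum m_i\boldsymbol\varepsilon^{i}(s)=\boldsymbol\varepsilon(\gamma(s)).\tag{7}$$
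This proves (1).

Suppose that the conclusion of (2) fails. By the dimension hypotheses, preimages of nowhere dense analytic subsets of $Y$ are nowhere dense in $X$. So Lemma 1(3) gives an arc $\varphi$ with $h\circ\varphi\notin M\circ\varphi$ such that, for $\gamma=F\circ\varphi$, the hypotheses on very general $y$ hold at $\gamma(s)$ for almost all $s$.

The two ends of (7) are then equal. Hence $\boldsymbol\varepsilon^{i}(0)=\boldsymbol\varepsilon^{i}(s)$ for each $i$. The module $H$ has rank $\rho$ on $X_i$, since rank cannot increase under restriction and $H\supset M$. By Proposition 6(a), $h$ is integrally dependent on $M$ on each $X_i$. But the arc $s\mapsto(\varphi(s),s)$ lies in some $X_i$, a contradiction. ∎

**Addendum.** *If moreover $\operatorname{Supp}(E/M)\subset T$, then Theorem B(2) also holds for strict dependence.*

Indeed, strict dependence at $x$ forces $h(x)=0$. Since $T\to Y$ is finite and surjective with $T(y_0)=\{x_0\}$, such points accumulate at $x_0$. So $h(x_0)=0$. Now repeat the last two paragraphs of the proof, using Proposition 6(b).

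**Proof of Theorem A(2).** Put $M_k=M+\mathfrak a^kE$. It has rank $p$ on every component of every fibre, and $\operatorname{Supp}(E/M_k)\subset T$. By the associativity formula for the Buchsbaum–Rim multiplicity, its $\varepsilon$-sequence is $(0,\dots,0,e_k(y))$.

There are countably many coherent sheaves $F_*(E^n/M_k^n)$. Each has constant fibre dimension on a dense Zariski open subset of each of the finitely many components of $Y$. So, on each component, the whole function $k\mapsto e_k(y)$ is the same for all very general $y$. The hypothesis therefore gives a single $k_0$ such that $e_k(y)=e_k(y_0)$ for all $k\ge k_0$ and very general $y$.

Dependence on $M(y)$ implies dependence of the same kind on $M_k(y)$. By Theorem B and the Addendum, for every arc $\varphi$ through $x_0$ and every $k\ge k_0$,
$$h\circ\varphi\in M\circ\varphi+s^k\,\mathbb C\{s\}^p,\quad\text{respectively}\quad h\circ\varphi\in s(M\circ\varphi)+s^{k+1}\,\mathbb C\{s\}^p.$$
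Krull's intersection theorem finishes the proof. ∎

**Proof of Corollary C.** Put $h_j=\partial(G,f)/\partial y_j$ and $\mathcal J=M+\sum\mathcal O_Xh_j$. Then $\mathbf P(\mathcal J)$ is the relative conormal space of $f$. On it, the $h_j$ cut out the hyperplanes containing $Y$.

By Lemma 1, $A_f$ holds at a point of $Y$ if and only if all the $h_j$ are strictly dependent on $\mathcal J$ there. By Nakayama's lemma along arcs, this is equivalent to strict dependence of all the $h_j$ on $M$. Condition $A_f$ holds on a dense Zariski open subset of $Y$ [Hi]. So the $h_j$ are generically strictly dependent along $T=Y$, and Theorem A applies.

Similarly, $W_f$ holds if and only if all the $h_j$ are integrally dependent on $\mathfrak aM$ [GK, proof of Proposition 6.1]. It holds on a dense Zariski open subset of $Y$ [HMS, Théorème 5.1]. Apply Theorem A or Theorem B to $\mathfrak aM$. In the second case all the ranks in question equal $l-d+1$. ∎

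## 8. Proof of Theorem D

The construction combines two known ideas. One is Trotman's reparametrization argument for Whitney's condition A [GK, Example 4.3]. The other is the use of cones with small dual variety [KT2, (1.6)].

**The cone.** Let $B$ be the blowup of $\mathbb P^2$ at $(1:0:0)$, with exceptional curve $C$. Let $L$ be the pullback of $\mathcal O(1)$, and let $L'=L^{2}(-C)$, which is very ample. Let $\Pi$ be the bundle of one-dimensional quotients of $L\oplus L'^{\oplus3}$.

The section ring of $\mathcal O_\Pi(1)$ has a basis of monomials $u_0^{a_0}\cdots u_3^{a_3}\,\xi_0^{b_0}\xi_1^{b_1}\xi_2^{b_2}$ with
$$b_0+b_1+b_2=a_0+2a',\qquad b_1+b_2\ge a',\qquad\text{where }a'=a_1+a_2+a_3.$$
It is generated by its $3+3\cdot5=18$ monomials of degree one. To see this, pair each factor $u_j$ with $j\geq1$ with a factor $\xi_1$ or $\xi_2$, and then give each factor $u_j$ with $j\ge0$ one of the remaining $\xi_i$.

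Its spectrum $X\subset\mathbb C^{18}$ is a normal toric cone of dimension six, hence Cohen–Macaulay. Let $V\subset\mathbb P^{17}$ be its base.

Since $L'$ is ample, the only curve contracted by $\Pi\to V$ is the copy of $C$ in the section $u_1=u_2=u_3=0$. By Zariski's main theorem, $\Pi\to V$ is an isomorphism off this curve. The image of the curve is the coordinate point of $u_0\xi_0$. This point is singular, because the exceptional locus has codimension greater than one. So $\operatorname{Sing}X$ is the corresponding coordinate axis $Y$.

**The family.** Let $\Lambda\subset(\mathbb C^{18})^*$ be the closure of the set of linear forms conormal to $X$ at points of $X\setminus Y$. The cone $X$ is the union of the four-dimensional linear spaces given by the fibres of $\Pi\to B$. Every conormal annihilates one of these spaces. Hence $\dim\Lambda\le2+14=16$.

Since $\dim Y^\perp=17$, we can choose a linear form $f\in Y^\perp\setminus\Lambda$. Because $f\notin\Lambda$, the cone $\Lambda_f=\Lambda+\mathbb Cf$ is closed. It has dimension at most $17$, and it contains all conormals to the level sets of $f$ on $X\setminus Y$. Choose a linear form $t\notin\Lambda_f\cup Y^\perp$. Take coordinates $(t,z)$, where $z$ is a basis of $Y^\perp$.

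No nonzero combination of $t$ and $f$ lies in $\Lambda$. So $(t,f)$ is a submersion on $X\setminus Y$. The fibres of $t:X\to\mathbb C$ are therefore five-dimensional Cohen–Macaulay isolated singularities, hence normal, and $f$ is submersive on them off $Y$.

**$A_f$ fails for $X$.** The coordinates
$$w_0=u_0\xi_0,\quad w_1=u_0\xi_1,\quad w_2=u_1\xi_0\xi_1,\quad w_3=u_1\xi_1^2$$
satisfy $w_0w_3-w_1w_2=0$ on $X$. At a point with $w_3\ne0$, the differential of this quadric is a conormal that does not annihilate $Y$. It remains conormal along the ray from that point to $0$. So $A_f$ fails at $0$.

**$A_f$ holds after reparametrization.** Put $X'=\{(s,z):(s^2,z)\in X\}$ and $f'=f(z)$. The members of this family are $(X(s^2),f(s^2))$, with the same equations.

The closed cone $\Lambda_f$ meets the line $\mathbb Ct$ only at $0$. So there is a constant $c$ such that
$$|\tau|\le c\,\|\zeta\|\qquad\text{whenever }\tau\,dt+\zeta\cdot dz\in\Lambda_f.$$
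The map $(s,z)\mapsto(s^2,z)$ is transverse to the level sets of $f$ on $X\setminus Y$. Hence the conormals to the level sets of $f'$ on $X'\setminus Y$ are the pullbacks $2s\tau\,ds+\zeta\cdot dz$. Since $|2s\tau|\le2c\,|s|\,\|\zeta\|$, every limit of their directions at $0$ annihilates $Y$. This is Thom's condition for $(X',f')$.

An invariant of the members is constant near $0$ in one of the two families if and only if it is constant in the other. ∎

## 9. Two examples

In both examples $X=\mathbb C^2\times\mathbb C$ has coordinates $(u,v,t)$, the map $F$ is $t$, and $\mathfrak a=(u,v)$.

**Theorem B goes beyond Segre numbers.** Let $M=(u+tv)\cdot(u,v^2)$. On each fibre, the saturation of $M^n$ is generated by $(u+tv)^n$. So $\boldsymbol\varepsilon(t)=(1,2)$ for all $t$, and Theorem B applies.

On the other hand, $M(0)=(u^2,uv^2)$, while for $t\ne0$ we have $M(t)=(uw,w^3)$ with $w=u+tv$. Newton polygons give $\beta_0(k)=k+4$ and $\beta_t(k)=k+3$. Thus the Segre numbers jump.

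**No converse is possible.** The hypotheses of Theorems A and B are sufficient, but not necessary. The same is true of any sufficient condition on the germs of the fibres along $T$.

Consider the principal ideals generated by $u(v-t)$ and by $uv+t(u+v)$. For each $t$, their germs at the origin of the fibre are isomorphic: a node for $t=0$, and a smooth curve otherwise. Specialization fails for the first ideal, as $h=u$ shows. It holds for the second. There, a generically dependent $h$ vanishes on uncountably many disjoint curves of an irreducible surface, so it lies in the ideal.
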